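\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\complex}{\mathbb{C}}
\newcommand{\sm}{(\mathbf{s},\mathbf{M})}
\newcommand{\twosm}{(2\mathbf{s},\mathbf{M})}
\newcommand{\ts}{\tilde{s}}
\newcommand{\sig}{\sigma_{\mathbf{s},\mathbf{M}}(x)_1}

\title{On recovery under the RIP in levels: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bastounis and Hansen showed that a small Restricted Isometry constant in levels guarantees stable and robust recovery by $\ell^1$ minimisation. We give a self-contained proof of their theorem that takes about a page. Earlier arguments write the reconstruction error as a sum or a convex combination of sparse vectors. We avoid any such decomposition by applying the Restricted Isometry Property on a single index set, chosen with the help of an auxiliary vector. The rest is the triangle and Cauchy--Schwarz inequalities. The argument gives both the $\ell^1$ and the $\ell^2$ estimate under a weaker hypothesis than the original one. With one level, this hypothesis is the sharp condition $\delta_{2s}<1/\sqrt2$ of Cai and Zhang.
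\end{abstract}

\section{Introduction}

Compressed sensing, which goes back to Cand\`es, Romberg \& Tao \cite{CRT} and Donoho \cite{Donoho}, recovers nearly sparse vectors from few linear measurements by convex optimisation. Its best known sufficient condition is the Restricted Isometry Property (RIP) of Cand\`es \& Tao \cite{CT}, which treats all supports of a given size alike. In imaging, however, it matters how the non-zero coefficients are distributed among the wavelet scales. This led to the model of \emph{sparsity in levels} \cite{AHPR} and to the \emph{RIP in levels} of Bastounis \& Hansen \cite{BH}.

The main result of \cite{BH} says that the RIP in levels implies uniform recovery for this model. It has since been combined with multilevel sampling \cite{LA} and extended to infinite dimensions \cite{AAH}. Our aim is to show how little is needed to prove it.

\subsection{Sparsity and the RIP in levels}

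Fix a matrix $U\in\complex^{m\times n}$. Given measurements $y\in\complex^m$ of a vector $x\in\complex^n$ with $\|Ux-y\|_2\le\epsilon$, we reconstruct $x$ by solving
\begin{equation}\label{eq:BP}
\min_{\widehat x\in\complex^n}\|\widehat x\|_1\quad\text{subject to}\quad\|U\widehat x-y\|_2\le\epsilon .
\end{equation}
For $S\subset\{1,\dotsc,n\}$, we write $S^c$ for its complement and $v_S$ for the vector that agrees with $v$ on $S$ and vanishes elsewhere. The following notions are from \cite{AHPR,BH}.

\begin{definition}[Sparsity in levels]
A \emph{sparsity pattern} $\sm$ with $l$ levels consists of integers $0=M_0<M_1<\dotsb<M_l$ and $0\le s_i\le M_i-M_{i-1}$ for $i=1,\dotsc,l$. Its $i$th \emph{level} is the set of $j\in\{1,\dotsc,n\}$ with $M_{i-1}<j\le M_i$. The pattern \emph{covers} $U$ if $M_l\ge n$ and every $s_i\ge1$. For such a pattern, a subset of $\{1,\dotsc,n\}$ is \emph{$\sm$-sparse} if it has at most $s_i$ elements in the $i$th level for every $i$, and a vector is $\sm$-sparse if its support is. We set
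\[
\ts:=s_1+\dotsb+s_l,\qquad \eta:=\max_{i,j}\frac{s_i}{s_j},\qquad
\sig:=\min\{\|x-z\|_1: z\text{ is $\sm$-sparse}\}.
\]
\end{definition}

\begin{definition}[RIP in levels]
The constant $\delta_{2\mathbf{s},\mathbf{M}}$ is the least $\delta\ge0$ such that
\begin{equation}\label{eq:RIP}
\bigl|\,\|Uv\|_2^2-\|v\|_2^2\,\bigr|\le\delta\|v\|_2^2
\end{equation}
whenever $v$ is $\twosm$-sparse, that is, has at most $2s_i$ non-zero entries in the $i$th level for every $i$.
\end{definition}

\section{Earlier proofs and the role of sparse decompositions}

\subsection{Blocks and convex combinations}

The RIP concerns sparse vectors, whereas the reconstruction error $h$ need not be sparse. The proofs that we know of bridge this gap in one of two ways.

\begin{enumerate}
\item \emph{Blocks.} The proof in \cite{BH} adapts that of Andersson \& Str\"omberg \cite{AS}. Each level of $h$ is sorted and cut into blocks. The blocks are compared through a refined inner product estimate, and their norms are summed using an $\ell^1$--$\ell^2$ inequality of Cai, Wang \& Xu \cite{CWX}. After a scalar optimisation this gives a robust nullspace property in levels, which three further lemmas convert into the error estimates.

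\item \emph{Convex combinations.} For one level, Cai \& Zhang \cite{CZ} prove by induction that a vector with bounded $\ell^1$ and $\ell^\infty$ norms is a convex combination of bounded sparse vectors. They insert this combination into a quadratic identity with tuned parameters and obtain the condition $\delta_{2s}<1/\sqrt2$, which is sharp by \cite{DG}. Traonmilin \& Gribonval \cite{TG} extend the method to general cones by means of atomic norms. For sparsity in levels they obtain recovery when $\delta_{2\mathbf{s},\mathbf{M}}<1/\sqrt{2+l\eta}$ (see also \cite[Section 4.2.3]{TPGD}), which improves on \cite{BH} for $l\ge2$.
\end{enumerate}

The results of \cite{CZ,TG} are the closest to ours. The threshold of \cite{CZ} has also been reached for the robust nullspace property \cite{RV} and, recently, for the LASSO \cite{Zhang}.

\subsection{Why is no decomposition needed?}

Let $S$ hold the largest entries of $h$ in each level and put $w=(I-U^*U)h_S$. Then
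\[
\|h_S\|_2^2=\langle Uh_S,Uh\rangle+\langle w,h\rangle .
\]
The first term is controlled by the noise. For the second, we look at the largest entries of $w$ outside $S$, rather than those of $h$. A set $T$ of just $\min_i s_i$ of them controls the whole of $\langle w,h_{S^c}\rangle$, and a set this small is $\sm$-sparse wherever it lies. The RIP is therefore needed only on $S\cup T$. Estimating $w_S$ and $w_T$ together, by one use of the Cauchy--Schwarz inequality, produces the threshold with no parameter to optimise.

\begin{remark}
The individual ingredients are classical, and our contribution is the way they are combined. Step I of the proof is the usual cone constraint \cite{CRT,CZ}. The operator norm form of the RIP is standard \cite[Chapter 6]{FR}. The inequality proved in Step II expresses the duality between the sum of the $k$ largest moduli and the norm $\max\{\|\cdot\|_\infty,\|\cdot\|_1/k\}$ \cite[Chapter IV]{Bhatia}. It is thus a dual counterpart of the convex combination lemma of \cite{CZ}, and the same norm is used to measure the tail in \cite{Zhang}. Isolating the few large entries of a dual vector already occurs in the certificate construction of \cite{CT}. None of these results is assumed below.
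\end{remark}

\section{Main results}

The theorem to be proved is the following.

\begin{theorem}[{Bastounis \& Hansen \cite[Theorem 4.4]{BH}}]\label{thm:BH}
Let $\sm$ have $l$ levels and cover $U\in\complex^{m\times n}$, and assume that
\begin{equation}\label{eq:BHcondition}
\delta_{2\mathbf{s},\mathbf{M}}<\frac{1}{\sqrt{l\left(\sqrt\eta+\frac14\right)^2+1}} .
\end{equation}
If $\|Ux-y\|_2\le\epsilon$, then every solution $\widetilde x$ of \eqref{eq:BP} obeys
\begin{align*}
\|x-\widetilde x\|_1&\le C_1\sig+D_1\sqrt{\ts}\,\epsilon,\\
\|x-\widetilde x\|_2&\le\frac{\sig}{\sqrt{\ts}}\left(C_2+C_2'\sqrt[4]{l\eta}\right)+\epsilon\left(D_2+D_2'\sqrt[4]{l\eta}\right),
\end{align*}
where the six constants are functions of $\delta_{2\mathbf{s},\mathbf{M}}$ alone.
\end{theorem}

Our argument sees the sparsity pattern through the single ratio
\begin{equation}\label{eq:kappa}
\kappa:=\frac{\ts}{\min_i s_i},\qquad\text{which satisfies}\qquad \kappa\le1+(l-1)\eta\le l\eta .
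\end{equation}
It yields a stronger and explicit statement.

\begin{theorem}\label{thm:main}
Let $\sm$ cover $U\in\complex^{m\times n}$, write $\delta:=\delta_{2\mathbf{s},\mathbf{M}}$, and assume that
\[
\rho:=\delta\sqrt{1+\kappa}<1 .
\]
If $\|Ux-y\|_2\le\epsilon$, then every solution $\widetilde x$ of \eqref{eq:BP} obeys
\begin{align}
\|x-\widetilde x\|_1&\le\frac{4}{1-\rho}\left(\sig+\sqrt{1+\delta}\,\sqrt{\ts}\,\epsilon\right),\label{eq:l1}\\
\|x-\widetilde x\|_2&\le\frac{2\sqrt{1+\sqrt\kappa}}{1-\rho}\left(\frac{\sig}{\sqrt{\ts}}+\sqrt{1+\delta}\,\epsilon\right).\label{eq:l2}
\end{align}
\end{theorem}

Three comparisons with earlier work are in order.
\begin{enumerate}
\item By \eqref{eq:kappa}, it is enough that $\delta<1/\sqrt{2+(l-1)\eta}$. This is less restrictive than both \eqref{eq:BHcondition} and the condition $\delta<1/\sqrt{2+l\eta}$.
\item When $l=1$ we have $\kappa=1$. The condition $\delta<1/\sqrt2$ and the coefficient of $\epsilon$ in \eqref{eq:l2} are then those of \cite[Theorem 2.1]{CZ}.
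\item The examples in \cite[Theorems 4.5--4.7]{BH} show that the orders $\sqrt l$, $\sqrt\eta$ in the hypothesis and $\sqrt[4]{l}$, $\sqrt[4]{\eta}$ in the $\ell^2$ estimate cannot be lowered.
\end{enumerate}

\section{Conclusions and open problems}

Recovery under the RIP in levels follows from a norm bound on one submatrix of $I-U^*U$ for each error vector, and several levels are no harder to treat than one. Two questions are not settled here.
\begin{itemize}
\item For a given $\mathbf{s}$ with $l\ge2$ levels, what is the exact threshold on $\delta_{2\mathbf{s},\mathbf{M}}$? We do not claim that it is $1/\sqrt{1+\kappa}$.
\item Is there an equally direct treatment of RIP conditions of low order, such as those discussed in \cite[Section 4]{CZ}, which leave little or no room for the set $T$?
\end{itemize}

\section{Proofs}

By the \emph{$t$ largest entries} of a vector in an index set we mean $t$ indices of that set at which the modulus is largest. Ties are broken arbitrarily, and if the set has fewer than $t$ elements we take all of them.

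\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Let $h:=\widetilde x-x$. Since $x$ is feasible for \eqref{eq:BP}, we have $\|Uh\|_2\le2\epsilon$ and $\|x+h\|_1\le\|x\|_1$. Let $S$ consist of the $s_i$ largest entries of $h$ in the $i$th level, for every $i$, and set
\[
k:=\min_i s_i,\qquad \sigma:=\sig,\qquad r:=\|h_S\|_2+\frac{2\sigma}{\sqrt{\ts}} .
\]

\textbf{Step I: the tail of $h$.}
Choose an $\sm$-sparse set $\Lambda$ with $\|x_{\Lambda^c}\|_1=\sigma$. Then
\[
\|x_\Lambda\|_1+\sigma\ge\|x+h\|_1\ge\|x_\Lambda\|_1-\|h_\Lambda\|_1+\|h_{\Lambda^c}\|_1-\sigma ,
\]
so $\|h_{\Lambda^c}\|_1\le\|h_\Lambda\|_1+2\sigma$. The same holds with $S$ in place of $\Lambda$, because $\|h_S\|_1\ge\|h_\Lambda\|_1$. Moreover, $\|h_S\|_1\le\sqrt{\ts}\,\|h_S\|_2$, and each entry of $h$ outside $S$ is dominated in modulus by at least $k$ entries in $S$, namely those of its own level. Hence
\begin{equation}\label{eq:tail}
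\|h_{S^c}\|_1\le\sqrt{\ts}\,r,\qquad \|h_{S^c}\|_\infty\le\frac{r}{\sqrt k}\le\frac{\sqrt{\ts}\,r}{k}.
\end{equation}

\textbf{Step II: the set $T$.}
Let $w:=(I-U^*U)h_S$, and let $T$ consist of the $k$ largest entries of $w$ in $S^c$. Let $\lambda$ be the largest value of $|w_j|$ on $S^c\setminus T$, or $0$ if that set is empty. Then $|w_j|\ge\lambda$ on $T$, and $k\lambda=|T|\lambda$. By \eqref{eq:tail},
\begin{equation}\label{eq:pairing}
\begin{aligned}
|\langle w,h_{S^c}\rangle|
&\le\lambda\|h_{S^c}\|_1+\sum_{j\in T}(|w_j|-\lambda)\,|h_j|\\
&\le\frac{\sqrt{\ts}\,r}{k}\Bigl(k\lambda+\sum_{j\in T}(|w_j|-\lambda)\Bigr)
=\frac{\sqrt{\ts}\,r}{k}\,\|w_T\|_1\le\sqrt\kappa\,r\,\|w_T\|_2 .
\end{aligned}
\end{equation}

\textbf{Step III: the RIP on $S\cup T$.}
Since $|T|\le k$, the set $S\cup T$ is $\twosm$-sparse. By \eqref{eq:RIP}, the principal submatrix of the Hermitian matrix $I-U^*U$ on this set has operator norm at most $\delta$. Thus $\|w_{S\cup T}\|_2\le\delta\|h_S\|_2$. Using \eqref{eq:pairing} and the Cauchy--Schwarz inequality, we get
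\[
|\langle w,h\rangle|\le r\bigl(\|w_S\|_2+\sqrt\kappa\,\|w_T\|_2\bigr)\le r\sqrt{1+\kappa}\,\|w_{S\cup T}\|_2\le\rho\,r\,\|h_S\|_2 .
\]
Now $\|h_S\|_2^2=\langle Uh_S,Uh\rangle+\langle w,h\rangle$ and $\|Uh_S\|_2\le\sqrt{1+\delta}\,\|h_S\|_2$. Therefore
\begin{equation}\label{eq:head}
\|h_S\|_2\le\sqrt{1+\delta}\,\|Uh\|_2+\rho\,r .
\end{equation}
Adding $2\sigma/\sqrt{\ts}$ to both sides and solving for $r$ gives
\[
r\le\frac{2}{1-\rho}\left(\frac{\sigma}{\sqrt{\ts}}+\sqrt{1+\delta}\,\epsilon\right).
\]
This proves \eqref{eq:l1} and \eqref{eq:l2}, since by \eqref{eq:tail}
\[
\|h\|_1\le2\sqrt{\ts}\,r,\qquad
\|h\|_2^2\le\|h_S\|_2^2+\|h_{S^c}\|_\infty\|h_{S^c}\|_1\le(1+\sqrt\kappa)\,r^2 . \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:BH}}

\begin{proof}
By \eqref{eq:kappa} we have $l(\sqrt\eta+\frac14)^2\ge\kappa+\frac12$. So \eqref{eq:BHcondition} gives $\rho^2<1-\delta^2/2$, and hence $\rho<1-\delta^2/4$. Theorem \ref{thm:main} therefore applies, and $(1-\rho)^{-1}\le K$, where $K:=4/\delta^2$ if $\delta>0$ and $K:=1$ if $\delta=0$. As $\sqrt{1+\sqrt\kappa}\le1+\sqrt[4]{l\eta}$, we may take
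\[
C_1=4K,\qquad D_1=4K\sqrt{1+\delta},\qquad C_2=C_2'=2K,\qquad D_2=D_2'=2K\sqrt{1+\delta}. \qedhere
\]
\end{proof}

The proofs are now complete. The two remarks below show that the by-products of the original proof are retained as well.

\begin{remark}[Size of the constants]
The crude bound $K$ serves only to remove $l$ and $\eta$ from the constants, and for a given pattern one should use $(1-\rho)^{-1}$ itself. The constants computed in \cite{BH} carry the factor $(1-\rho_0)^{-1}$, where
\[
\rho_0=\frac{\delta\sqrt{l\eta}}{\sqrt{1-\delta^2}-\delta\sqrt l/4}.
\]
Under \eqref{eq:BHcondition} we have $0\le\rho_0<1$, $\delta^2<\frac12$ and $\delta^2\kappa\le(1-\delta^2)\rho_0^2$. Consequently
\[
2(1-\rho)\ge1-\rho^2\ge(1-\delta^2)(1-\rho_0^2)\ge\tfrac12(1-\rho_0).
\]
Thus $(1-\rho)^{-1}\le4(1-\rho_0)^{-1}$, and \eqref{eq:l1} and \eqref{eq:l2} also recover the explicit bounds of \cite{BH} up to an absolute factor.
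\end{remark}

\begin{remark}[The nullspace property]
Assume $\rho<1$. Take any $h\in\complex^n$, define $S$ as before, and put $r:=\max\{\|h_S\|_2,\|h_{S^c}\|_1/\sqrt{\ts}\}$. Then \eqref{eq:tail} and $\|h_S\|_2\le r$ hold, and nothing else about $r$ was used to derive \eqref{eq:head}. Whichever term attains the maximum, \eqref{eq:head} implies
\[
\|h_S\|_2\le\frac{\rho}{\sqrt{\ts}}\,\|h_{S^c}\|_1+\frac{\sqrt{1+\delta}}{1-\rho}\,\|Uh\|_2 .
\]
Replacing $S$ by another $\sm$-sparse set cannot increase the left side or decrease the right side. This is the $\ell^2$ robust nullspace property of order $\sm$ from \cite{BH}.
\end{remark}

\end{document}
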